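\documentclass[12pt,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}

\title[The pseudo-Euclidean isodiametric inequality]{The isodiametric inequality for convex bodies in pseudo-Euclidean space via optimal transport}
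\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q(u,v)=|u|^2-|v|^2$ on $\R^p\times\R^m$, and let $K$ be a convex body with
\[
 -\beta^2\le Q(x-y)\le\alpha^2,\qquad\forall\,x,y\in K.
\]
We prove, in every signature, the sharp isodiametric inequality
\[
 |K|\le |B^p|\,|B^m|\,(\alpha/2)^p(\beta/2)^m,
\]
and show that products of two balls are the only extremals.

The main step, proved by optimal transport, is an inequality of Dilworth--Mirsky type: the volume of a convex body is at most the product of the largest volumes of the spacelike and the timelike graphs that it contains. We also obtain a polar counterpart of Kuperberg's bottleneck inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K\subset\R^n$ be a convex body of diameter at most $\alpha$. The isodiametric inequality of Bieberbach and Urysohn \cite{Bie,Ury} states that
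\[
 |K|\le|B^n|(\alpha/2)^n,
\]
and that only balls give equality. Balls remain extremal on the sphere and in hyperbolic space \cite{BoSa}, while in Carnot groups they need not be \cite{Rig}.

In this paper we replace the Euclidean metric by an indefinite one. Throughout, $p,m\ge1$, $n=p+m$, and
\[
 Q(x)=|u|^2-|v|^2,\qquad x=(u,v)\in\R^p\times\R^m=\R^n.
\]
A one-sided bound on $Q(x-y)$ does not control the volume, so two diameters have to be prescribed.

\begin{problem}\label{problem}
Given $\alpha,\beta>0$, find the largest volume of a convex body $K\subset\R^n$ such that
\begin{equation}\label{constraint}
 -\beta^2\le Q(x-y)\le\alpha^2,\qquad\forall\,x,y\in K,
\end{equation}
and determine the extremal bodies.
\end{problem}

By the Brunn--Minkowski inequality, this is the problem of the largest origin-symmetric convex body lying between two hyperboloids. One meets it when Minkowski's lattice point theorem is applied to an indefinite form; see \cite{GL} for this method. It also arises in approximation theory, since $Q(x-y)/4$ is the vertical distance from the midpoint of a chord to the graph of $Q$. The optimal triangles for $p=m=1$ are studied in \cite{ARW,BHH,PKHJS}. Related volume bounds for sets of matrices with bounded determinant, with non-sharp constants, were proved by Chen \cite{Chen}. For $2\times2$ matrices the determinant is a form of signature $(2,2)$.

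The Lorentzian case $p=1$ of Problem~\ref{problem} is elementary. The region $\{Q>1\}$ then has two convex components, so a separation argument places $K$ in a slab, and one applies the Euclidean inequality to the parallel sections. For $p,m\ge2$ the regions $\{Q>1\}$ and $\{Q<-1\}$ are connected, and this argument is lost. The Blaschke--Santal\'o inequality still gives
\[
 |K|\le|B^n|\big((\alpha^2+\beta^2)/4\big)^{n/2},
\]
but this bound is never attained, and it does not have the right order as $\beta/\alpha\to0$. To our knowledge, the sharp bound was not known for general signature, although we know of no place where it was recorded as a conjecture. Our first result solves Problem~\ref{problem} completely.

Call a subspace $P\subset\R^n$ positive if $Q$ is positive definite on it, and negative if $-Q$ is. For such a subspace we write $B_P=\{x\in P:|Q(x)|\le1\}$, and $P^\perp$ denotes the $Q$-orthogonal complement.

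\begin{theorem}[Pseudo-Euclidean isodiametric inequality]\label{mainthm}
Let $p,m\ge1$, and let $K\subset\R^n$ be a convex body satisfying \eqref{constraint}. Then
\begin{equation}\label{main bound}
 |K|\le|B^p|\,|B^m|\Big(\frac\alpha2\Big)^p\Big(\frac\beta2\Big)^m .
\end{equation}
Equality holds if and only if
\begin{equation}\label{extremals}
 K=x_0+\frac\alpha2B_P+\frac\beta2B_{P^\perp}
\end{equation}
for some $x_0\in\R^n$ and some positive subspace $P$ of dimension $p$.
\end{theorem}

We deduce Theorem~\ref{mainthm} from an inequality that holds for all convex bodies. A set $M\subset\R^n$ is called \emph{spacelike} if $Q(x-y)\ge0$ for all $x,y\in M$, and \emph{timelike} if $Q(x-y)\le0$ for all $x,y\in M$. Null chords are allowed in both cases. A compact spacelike set is the graph of a $1$-Lipschitz map $f:E\to\R^m$ with $E\subset\R^p$ compact, and its volume is
\begin{equation}\label{graph volume}
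 \Vol_+(M)=\int_E\sqrt{\det\big(I-\D f^\top\D f\big)}\dd u .
\end{equation}
The $m$-dimensional volume $\Vol_-$ of a compact timelike set is defined by exchanging $u$ and $v$. Put
\[
 V_+(K)=\sup_{M\subset K\text{ spacelike}}\Vol_+(M),\qquad
 V_-(K)=\sup_{M\subset K\text{ timelike}}\Vol_-(M),
\]
where $M$ is compact. If $K=-K$, we write $V^s_\pm(K)$ for the suprema over origin-symmetric $M$.

For $p=1$, spacelike and timelike sets are, up to null chords, the chains and antichains of a partial order. The theorems of Dilworth \cite{Dil} and Mirsky \cite{Mir} each imply that a finite partially ordered set has at most as many elements as the product of its height and its width. A continuum form of Dilworth's theorem for Lorentzian manifolds was obtained by Headrick and Hubeny \cite{HH}. When $p,m\ge2$ there is no underlying order, and the height--width bound is false for general sets; see Remark~\ref{pentagon}. We show that it holds for convex bodies, with constant one.

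\begin{theorem}[Height--width inequality]\label{thm:hw}
For every convex body $K\subset\R^n$,
\begin{equation}\label{hw}
 |K|\le V_+(K)\,V_-(K).
\end{equation}
If $K$ is origin-symmetric, then $|K|\le V^s_+(K)\,V^s_-(K)$. Both bounds are attained when $K$ is the product of a convex body in $\R^p$ and a convex body in $\R^m$.
\end{theorem}

Our last theorem is related to the work of Kuperberg on Mahler's conjecture \cite{Ku1,Ku2}. His bottleneck inequality concerns a spacelike sphere in $\{Q=1\}$ and a timelike sphere in $\{Q=-1\}$, each a homotopy core of its hyperboloid. It states that the region enclosed by their join has least volume when they are flat and orthogonal. We prove that, in the origin-symmetric case, the same configuration maximizes the volume of the polar. No causal assumption is needed.

\begin{theorem}[Polar bottleneck inequality]\label{thm:neck}
Let $N_+$ and $N_-$ be the images of odd continuous maps $S^{p-1}\to\{Q=1\}$ and $S^{m-1}\to\{Q=-1\}$. Let $Q(\cdot,\cdot)$ be the bilinear form of $Q$, and set
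\[
 N^*=\{x\in\R^n:Q(x,z)\le1\text{ for all }z\in N_+\cup N_-\}.
\]
Then $|N^*|\le|B^p|\,|B^m|$. Equality holds if and only if $N_+$ and $N_-$ are the unit spheres of $P$ and $P^\perp$ for some positive subspace $P$ of dimension $p$.
\end{theorem}

Convexity is used in an essential way below. We do not prove \eqref{main bound} for arbitrary measurable sets satisfying \eqref{constraint}.

Here is a sketch of the argument. We take a spacelike set $M_+\subset K$ and a timelike set $M_-\subset K$ of largest volume. They are only Lipschitz and may contain null segments, so a general deformation destroys their causal character. The main observation is that deformations by convex functions do not. Let $J$ be the matrix of $Q$. If $\varphi$ is smooth and convex and $J\nabla\varphi$ takes values in $K$, then
\[
 x\longmapsto(1-t)x+tJ\nabla\varphi(x)
\]
maps spacelike subsets of $K$ to spacelike subsets of $K$ for small $t>0$. Maximality therefore bounds the mean of the tangential trace of $\D^2\varphi$ over $M_+$ by $p$. On $M_-$ there is a similar bound with constant $m$.

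We test both bounds with one potential. Let $\mu_\pm$ be the normalized volume measures of $M_\pm$, and let $\nabla\varphi$ be the Brenier map from the image of $\mu_+\otimes\mu_-$ under $(x,y)\mapsto x-y$ to the uniform measure on $JK$. The two traces add up to the trace of an $n\times n$ matrix, whose determinant is controlled by the Monge--Amp\`ere equation. This yields \eqref{hw}. The trace--determinant step is the familiar one from transport proofs of the isoperimetric inequality and from Serre's work on positive tensors \cite{Se}.

Theorem~\ref{mainthm} then follows from the volume estimate of Chen, Li, Xi and Xu for odd spacelike graphs in a pseudo-ball \cite[Lemma~4.1]{CLXX}. That estimate rests on Li's solution of the Dirichlet problem for maximal graphs \cite{Li} and on a monotonicity formula of Bartnik--Simon type \cite{BaSi}. It is also paired with a Monge--Amp\`ere lower bound in \cite{CLXX}, to prove the many-body Blaschke--Santal\'o inequality. There, as in Kim--McCann--Warren \cite{KMW}, the spacelike graph is the support of an optimal plan. Here the graphs are chosen first, and the transport serves to deform them.

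Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:variation} constructs the maximizers and proves the first variation estimate, and Section~\ref{sec:transport} proves Theorem~\ref{thm:hw}. The inequality and the equality statement of Theorem~\ref{mainthm} are proved in Sections~\ref{sec:ineq} and~\ref{sec:equality}. Theorem~\ref{thm:neck} is proved in Section~\ref{sec:neck}.

\section{Preliminaries}\label{sec:prelim}

We write $x\cdot y$ for the Euclidean scalar product, $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $B^k$ for the unit ball of $\R^k$. Convex bodies are compact and have interior points, and symmetric means origin-symmetric. We put
\[
 J=\operatorname{diag}(I_p,-I_m),\qquad Q(x,y)=x\cdot Jy .
\]
A basis $(e_i)$ of a positive or negative subspace is orthonormal if $|Q(e_i,e_j)|=\delta_{ij}$. The complement $P^\perp$ of a positive $p$-dimensional subspace is negative. Hence the $Q$-orthogonal projection onto $P$ does not decrease $Q$.

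Exchanging $u$ and $v$ replaces $Q,J,p$ by $-Q,-J,m$. Thus every statement about spacelike sets has a timelike counterpart, which we use without separate proof.

We begin with two facts from linear algebra. The first is Hua's determinant inequality.

\begin{lemma}\label{linear algebra}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $A,S$ be $m\times p$ matrices with operator norms $\|A\|\le1$ and $\|S\|<1$. Then
\[
 \sqrt{\det(I-A^\top A)}\le\ell_S(A):=\frac{\det(I-S^\top A)}{\sqrt{\det(I-S^\top S)}} .
\]
\item Let $Z$ be the $n\times n$ matrix whose columns are an orthonormal basis of a positive $p$-dimensional subspace $P_+$, followed by an orthonormal basis of a negative $m$-dimensional subspace $P_-$. Then $|\det Z|\ge1$, with equality if and only if $P_-=P_+^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph of $S$ is positive. The $Q$-orthogonal projection onto it sends $(\xi,A\xi)$ to $(L\xi,SL\xi)$, where $(I-S^\top S)L=I-S^\top A$. Hence
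\[
 0\le I-A^\top A\le L^\top(I-S^\top S)L .
\]
Take determinants, and note that $\det(I-S^\top A)>0$ because $\|S^\top A\|<1$.

(2) We have
\[
 Z^\top JZ=\begin{pmatrix}I&C\\C^\top&-I\end{pmatrix},
\]
where $C$ consists of the $Q$-products of the two bases. Therefore $(\det Z)^2=\det(I+C^\top C)$.
\end{proof}

Let $M$ be a compact spacelike set, the graph of $f:E\to\R^m$. By Kirszbraun's theorem we may regard $f$ as a $1$-Lipschitz map on $\R^p$. If $M$ is symmetric, we may take $f$ odd, by passing to $(f(u)-f(-u))/2$. The derivative $\D f$ is independent of the extension a.e.\ on $E$. Put $F(u)=(u,f(u))$. We regard $\Vol_+$ as the measure on $M$ obtained by pushing forward the integrand of \eqref{graph volume} under $F$.

At $\Vol_+$-a.e.\ point $x=F(u)$, the tangent space $T_xM=\D F(u)\R^p$ is positive. For a symmetric $n\times n$ matrix $H$ we set
\[
 \tr_{T_xM}H=\sum_{i=1}^pe_i\cdot He_i,
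\]
where $(e_i)$ is any orthonormal basis of $T_xM$. The same notation is used for timelike sets. In both cases the trace is non-negative when $H\ge0$.

\begin{lemma}\label{change of variables}
Let $M$ be compact and spacelike, and let $\Phi:\R^n\to\R^n$ be smooth. Suppose that $\Phi$ is injective on $M$ and that $\Phi(M)$ is spacelike. Then
\[
 \Vol_+(\Phi(M))\ge\int_M\sqrt{\det\big[Q(\D\Phi\,e_i,\D\Phi\,e_j)\big]_{i,j=1}^p}\dd\Vol_+ .
\]
\end{lemma}

\begin{proof}
Let $\tilde F=\Phi\circ F$, and let $\theta$ be its $\R^p$-component. Since $\Phi(M)$ is the graph of a $1$-Lipschitz map $\tilde f$, the map $\theta$ is injective on $E$ and $\tilde F=(\theta,\tilde f\circ\theta)$ there. Put $\tilde G=\D\tilde F^\top J\,\D\tilde F$. At every density point of $E$ where $\tilde F$ is differentiable, we have $0\le\tilde G\le\D\theta^\top\D\theta$. Thus $\det\tilde G=0$ a.e.\ on $E\cap\{\det\D\theta=0\}$.

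For a.e.\ other point $u\in E$, the area formula \cite[Section~3.3]{EG} shows that $\tilde f$ is differentiable at $\theta(u)$. The chain rule then gives
\[
 \det\tilde G=(\det\D\theta)^2\,\det\big(I-\D\tilde f^\top\D\tilde f\big)\circ\theta .
\]
By the area formula again, $\Vol_+(\Phi(M))=\int_E\sqrt{\det\tilde G}\dd u$. Restricting this integral to the set where $\det(I-\D f^\top\D f)>0$ proves the lemma.
\end{proof}

We use optimal transport in the following standard form; see \cite{Br,Mc} and \cite[Theorems~2.12 and~4.8]{Vi}.

\begin{theorem}[Brenier, McCann]\label{Brenier}
Let $\nu=\rho\dd x$ be a compactly supported probability measure on $\R^n$, and let $L$ be a convex body. There is a convex function $\varphi:\R^n\to\R$ such that $\nabla\varphi\in L$ a.e., and $\nabla\varphi$ pushes $\nu$ forward to the uniform probability measure on $L$. The map $\nabla\varphi$ is unique $\nu$-a.e., and
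\begin{equation}\label{MA}
 \det\D^2\varphi=|L|\,\rho\qquad\nu\text{-a.e.}
\end{equation}
Here $\D^2\varphi$ is the Alexandrov Hessian, that is, the density of the absolutely continuous part of the distributional Hessian.
\end{theorem}

If $\nu$ and $L$ are symmetric, then by uniqueness $\varphi$ can be replaced with its even part. Finally, we state the volume estimate mentioned in the introduction.

\begin{lemma}[{Chen--Li--Xi--Xu \cite[Lemma~4.1]{CLXX}}]\label{volume estimate}
Let $R>0$, let $E=-E\subset\R^p$ be bounded and measurable, and let $f:E\to\R^m$ be odd and $1$-Lipschitz, with $0\le|u|^2-|f(u)|^2\le R^2$ on $E$. Then
\[
 \int_E\sqrt{\det\big(I-\D f^\top\D f\big)}\dd u\le|B^p|R^p .
\]
\end{lemma}

A symmetric spacelike set satisfies $4Q(x)=Q(x-(-x))\ge0$ at each of its points. So Lemma~\ref{volume estimate} says that $\Vol_+(M)\le|B^p|R^p$ for every compact symmetric spacelike $M\subset\{Q\le R^2\}$.

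\section{Maximal graphs and a first variation estimate}\label{sec:variation}

Fix a convex body $K$. In this section and the next we treat both parts of Theorem~\ref{thm:hw} together. In the \emph{general case}, every compact spacelike subset of $K$ is called admissible. In the \emph{symmetric case}, $K=-K$ and only the symmetric ones are admissible. A \emph{maximizer} is an admissible set of largest volume.

The supremum of the volumes is positive because $K$ contains a ball, centered at the origin in the symmetric case. It is finite because the integrand in \eqref{graph volume} is at most one.

\begin{proposition}\label{existence}
In both cases a maximizer exists.
\end{proposition}

\begin{proof}
Take a maximizing sequence of non-empty sets $M_j$, and write $M_j$ as the graph over $E_j$ of a $1$-Lipschitz map $f_j:\R^p\to\R^m$, odd in the symmetric case. After passing to a subsequence, $f_j$ converges locally uniformly to a $1$-Lipschitz map $f$. Then every minor of $\D f_j$ converges weakly$^*$ in $L^\infty$ to the corresponding minor of $\D f$ \cite[Theorem~8.20]{Da}. Put
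\[
 E=\{u:(u,f(u))\in K\},
\]
and let $M$ be the graph of $f$ over $E$. This set is admissible.

Let $U\supset E$ be bounded and open. Since $K$ is compact, $E_j\subset U$ for large $j$. Fix $0<r<1$ and put $S(u)=r\,\D f(u)$. By the Cauchy--Binet formula, $\ell_{S(u)}(A)$ is a linear combination of $1$ and the minors of $A$, with coefficients that are bounded measurable functions of $u$. Hence Lemma~\ref{linear algebra}(1) gives
\[
 \limsup_{j\to\infty}\Vol_+(M_j)\le\lim_{j\to\infty}\int_U\ell_S(\D f_j)\dd u=\int_U\ell_S(\D f)\dd u .
\]
Let $\sigma_1^2,\ldots,\sigma_p^2\in[0,1]$ be the eigenvalues of $\D f^\top\D f$. Then
\[
 \ell_S(\D f)=\prod_{i=1}^p\frac{1-r\sigma_i^2}{\sqrt{1-r^2\sigma_i^2}}\le\prod_{i=1}^p\sqrt{1-r^2\sigma_i^2}.
\]
Let $r\to1$, and then let $U$ decrease to $E$. We obtain $\limsup_j\Vol_+(M_j)\le\Vol_+(M)$.
\end{proof}

The next proposition replaces the Euler--Lagrange equation. It requires no regularity of the maximizer.

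\begin{proposition}[First variation estimate]\label{first variation}
Let $M$ be a maximizer. Let $\varphi:\R^n\to\R$ be smooth and convex, even in the symmetric case, and suppose that $J\nabla\varphi(x)\in K$ for all $x\in K$. Then
\begin{equation}\label{variation plus}
 \int_M\tr_{T_xM}\D^2\varphi(x)\dd\Vol_+(x)\le p\,\Vol_+(M).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\Lambda>0$ with $\D^2\varphi\le\Lambda I$ on $K$. For $0<t<1/(1+\Lambda)$, set
\[
 \Phi_t(x)=(1-t)x+tJ\nabla\varphi(x),\qquad c_t=\frac{t(2-2t-\Lambda t)}{(1-t)^2}>0 .
\]
By convexity, $\Phi_t(K)\subset K$. Moreover, $\Phi_t$ is injective on $K$ because $t\Lambda<1-t$, and it is odd in the symmetric case.

Let $H$ be a symmetric matrix with $0\le H\le\Lambda I$. For every $\xi\in\R^n$,
\[
 Q(\xi,JH\xi)=\xi\cdot H\xi,\qquad Q(JH\xi)\ge-|H\xi|^2\ge-\Lambda\,\xi\cdot H\xi .
\]
Therefore
\begin{equation}\label{expansion}
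 Q\big((1-t)\xi+tJH\xi\big)\ge(1-t)^2\big(Q(\xi)+c_t\,\xi\cdot H\xi\big).
\end{equation}

We use \eqref{expansion} twice. First, let $x,y\in M$, and take $\xi=x-y$ and $H=\int_0^1\D^2\varphi(y+s\xi)\dd s$. This gives
\[
 Q\big(\Phi_t(x)-\Phi_t(y)\big)\ge(1-t)^2Q(x-y)\ge0,
\]
so $\Phi_t(M)$ is admissible.

Second, take $\xi\in T_xM$ and $H=\D^2\varphi(x)$, and put $\tau(x)=\tr_{T_xM}\D^2\varphi(x)\ge0$. Since $\det(I+A)\ge1+\tr A$ for $A\ge0$, we get
\[
 \det\big[Q(\D\Phi_te_i,\D\Phi_te_j)\big]\ge(1-t)^{2p}\big(1+c_t\tau(x)\big).
\]
By Lemma~\ref{change of variables} and the maximality of $M$,
\[
 \int_M\frac{\sqrt{1+c_t\tau}-1}{t}\dd\Vol_+\le\frac{(1-t)^{-p}-1}{t}\Vol_+(M).
\]
The integrand is non-negative and tends to $\tau$ as $t\to0$, because $c_t/t\to2$. Fatou's lemma gives \eqref{variation plus}.
\end{proof}

We record the timelike counterpart. Let $M$ be a timelike maximizer and let $\varphi$ be smooth and convex, even in the symmetric case, with $-J\nabla\varphi\in K$ on $K$. Then
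\begin{equation}\label{variation minus}
 \int_M\tr_{T_yM}\D^2\varphi(y)\dd\Vol_-(y)\le m\,\Vol_-(M).
\end{equation}

\section{Optimal transport and a Monge--Amp\`ere lower bound}\label{sec:transport}

Let $M_+$ be a spacelike maximizer and $M_-$ a timelike maximizer, both in the general case or both in the symmetric case. Write
\[
 V_\pm=\Vol_\pm(M_\pm),\qquad\mu_\pm=V_\pm^{-1}\Vol_\pm|_{M_\pm},\qquad\mu=\mu_+\otimes\mu_- .
\]
For $\mu$-a.e.\ $(x,y)$, let $Z(x,y)$ be the matrix formed by orthonormal bases of $T_xM_+$ and $T_yM_-$. By Lemma~\ref{linear algebra}(2),
\[
 \delta(x,y):=|\det Z(x,y)|\ge1 .
\]
Let $\nu$ be the image of $\mu$ under $(x,y)\mapsto x-y$. It is compactly supported, and it is symmetric in the symmetric case.

\begin{lemma}\label{density}
The measure $\nu$ has a density $\rho$ with respect to Lebesgue measure, and
\begin{equation}\label{density bound}
 \rho(x-y)\ge\frac1{V_+V_-\,\delta(x,y)}\qquad\text{for }\mu\text{-a.e. }(x,y).
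\end{equation}
\end{lemma}

\begin{proof}
Parametrize $M_+$ by $F_+(u)=(u,f(u))$, $u\in E_+$, and $M_-$ by $F_-(v)=(g(v),v)$, $v\in E_-$. Let $j_+(u)$ and $j_-(v)$ be the corresponding integrands in \eqref{graph volume}. Let $W\subset E_+\times E_-$ be the set where $f$ and $g$ are differentiable and $j_+j_->0$. In the coordinates $w=(u,v)$, the measure $\mu$ has density $j_+j_-/(V_+V_-)$ on $W$ and vanishes elsewhere.

The map $\Psi(u,v)=F_+(u)-F_-(v)$ is Lipschitz, and $|\det\D\Psi|=j_+j_-\,\delta$ on $W$. By the area formula, for every Borel function $\chi\ge0$,
\[
 \int\chi\dd\nu=\int_W\frac{\chi(\Psi(w))}{V_+V_-\,\delta(w)}\,|\det\D\Psi(w)|\dd w
 =\int_{\R^n}\chi(z)\sum_{w\in W\cap\Psi^{-1}(z)}\frac1{V_+V_-\,\delta(w)}\dd z .
\]
The last sum is the density $\rho(z)$. Keeping one term gives \eqref{density bound}.
\end{proof}

We can now bound $V_+V_-$ from below.

\begin{proposition}\label{lower bound}
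With the above notation,
\begin{equation}\label{refined}
 |K|\left(\int\delta^{1/n}\dd\mu\right)^n\le V_+V_- .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi$ be given by Theorem~\ref{Brenier} for $\nu$ and $L=JK$, and take it even in the symmetric case. Note that $|L|=|K|$. Let $\varphi_\varepsilon=\varphi*\eta_\varepsilon$, where $\eta_\varepsilon\ge0$ is a standard radial mollifier. Then $\varphi_\varepsilon$ is smooth and convex. Since $K$ is convex, $J\nabla\varphi_\varepsilon\in K$ everywhere. Define
\[
 \varphi_+(x)=\int\varphi_\varepsilon(x-y)\dd\mu_-(y),\qquad
 \varphi_-(y)=\int\varphi_\varepsilon(x-y)\dd\mu_+(x).
\]
These functions are smooth and convex, and they are even in the symmetric case. Using the convexity of $K$ once more, we have
\[
 J\nabla\varphi_+\in K,\qquad-J\nabla\varphi_-\in K .
\]
Apply \eqref{variation plus} to $\varphi_+$ and \eqref{variation minus} to $\varphi_-$. After dividing by $V_+$ and $V_-$ and adding, we find
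\begin{equation}\label{trace bound}
 \int\tr\Big(Z(x,y)^\top\,\D^2\varphi_\varepsilon(x-y)\,Z(x,y)\Big)\dd\mu(x,y)\le p+m=n .
\end{equation}

The singular part of the distributional Hessian of $\varphi$ is positive semidefinite. Hence $\D^2\varphi_\varepsilon\ge(\D^2\varphi)*\eta_\varepsilon$, and the right-hand side converges to $\D^2\varphi$ Lebesgue-a.e. By Lemma~\ref{density} it also converges $\nu$-a.e. The integrand in \eqref{trace bound} is non-negative, so Fatou's lemma shows that \eqref{trace bound} remains true with $\D^2\varphi$ in place of $\D^2\varphi_\varepsilon$.

By the arithmetic--geometric mean inequality, \eqref{MA} and \eqref{density bound}, we have $\mu$-a.e.
\[
 \frac1n\tr\big(Z^\top\D^2\varphi\,Z\big)\ge\big(\delta^2\det\D^2\varphi\big)^{1/n}
 =\big(\delta^2|K|\rho\big)^{1/n}\ge\left(\frac{\delta\,|K|}{V_+V_-}\right)^{1/n},
\]
where $\D^2\varphi$ and $\rho$ are evaluated at $x-y$. Integration against $\mu$ gives \eqref{refined}.
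\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hw}]
Since $\delta\ge1$, the two inequalities are Proposition~\ref{lower bound} in the general and the symmetric case. If $K=K_1\times K_2\subset\R^p\times\R^m$, then $V_+(K)\le|K_1|$ and $V_-(K)\le|K_2|$, because the integrand in \eqref{graph volume} is at most one. So equality holds.
\end{proof}

\begin{remark}\label{pentagon}
For $p,m\ge2$, inequality \eqref{hw} fails without convexity. Identify a coordinate plane in each factor with $\mathbb C$, and put
\[
 z_k=(\zeta^k,\zeta^{2k}),\qquad\zeta=e^{2\pi i/5},\quad k\in\mathbb Z/5\mathbb Z .
\]
Then $Q(z_k-z_l)=-\sqrt5$ if $k-l=\pm1$, and $Q(z_k-z_l)=\sqrt5$ if $k-l=\pm2$. Let $A$ be the union of the five sets $z_k+\varepsilon(B^p\times B^m)$, with $\varepsilon$ small. A spacelike set meets at most two of them, and so does a timelike set. Hence
\[
 V_+(A)V_-(A)\le4\,|B^p|\,|B^m|\,\varepsilon^n=\tfrac45|A| .
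\]
\end{remark}

\section{Proof of the isodiametric inequality}\label{sec:ineq}

\begin{proof}[Proof of \eqref{main bound}]
Put $a=\alpha/2$, $b=\beta/2$ and $K_0=\frac12(K-K)$. This is a symmetric convex body, and \eqref{constraint} means that
\begin{equation}\label{between}
 -b^2\le Q(x)\le a^2,\qquad\forall\,x\in K_0 .
\end{equation}
The Brunn--Minkowski inequality gives $|K|\le|K_0|$, with equality only if $K$ is a translate of $K_0$ \cite[Theorem~7.1.1]{Sch}. By \eqref{between}, Lemma~\ref{volume estimate} and its timelike counterpart,
\[
 V^s_+(K_0)\le|B^p|a^p,\qquad V^s_-(K_0)\le|B^m|b^m .
\]
Together with Theorem~\ref{thm:hw}, this gives
\begin{equation}\label{chain}
 |K|\le|K_0|\le V^s_+(K_0)\,V^s_-(K_0)\le|B^p|\,|B^m|\,a^pb^m,
\end{equation}
which is \eqref{main bound}.

Now let $K$ be as in \eqref{extremals}. If $x,y\in K$, then $x-y=z+z'$ with $z\in\alpha B_P$ and $z'\in\beta B_{P^\perp}$. Thus $Q(x-y)=Q(z)+Q(z')\in[-\beta^2,\alpha^2]$. By Lemma~\ref{linear algebra}(2), $|K|=|B^p|\,|B^m|\,a^pb^m$. So these bodies attain equality.
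\end{proof}

\section{Equality cases}\label{sec:equality}

It remains to show that there are no other extremals. Equality in Proposition~\ref{lower bound} will make the tangent spaces of the maximizers constant. The next lemma then places the maximizers in linear subspaces. Its proof is a weak form of the monotonicity formula.

\begin{lemma}\label{cone lemma}
Let $K_0\subset\{Q\le a^2\}$ be a symmetric convex body, and let $M\subset K_0$ be a compact symmetric spacelike set with $\Vol_+(M)=|B^p|a^p$. Then $x\in T_xM$ for $\Vol_+$-a.e.\ $x\in M$.
\end{lemma}

\begin{proof}
After a dilation we may assume that $a=1$. By Lemma~\ref{volume estimate}, $M$ is a maximizer in the symmetric case, and $0\le Q\le1$ on $M$. For small $t>0$, set
\[
 \Phi_t(x)=\lambda(x)x,\qquad\lambda(x)=1-t+tQ(x).
\]
This map is odd and injective on $M$. It sends $M$ into $K_0$, because $0<\lambda\le1$ on $M$. For $x,y\in M$,
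\[
 Q\big(\Phi_t(x)-\Phi_t(y)\big)=\lambda(x)\lambda(y)\,Q(x-y)
 +\big(\lambda(x)-\lambda(y)\big)\big(\lambda(x)Q(x)-\lambda(y)Q(y)\big).
\]
Both terms are non-negative, since $\lambda$ and $\lambda Q$ are increasing functions of $Q\in[0,1]$. Hence $\Phi_t(M)$ is admissible.

Write $x=x^\parallel+x^\perp$, with $x^\parallel\in T_xM$ and $x^\perp\in(T_xM)^\perp$. We have $\D\Phi_t\,\xi=\lambda\xi+2tQ(x,\xi)x$. Using $Q(x)\ge0$ and $0<\lambda\le1$, we get
\[
 Q(\D\Phi_t\,\xi)\ge\lambda^2Q(\xi)+4t\lambda\,Q(x,\xi)^2\ge\lambda^2\big(Q(\xi)+4t\,Q(x,\xi)^2\big).
\]
Since $\sum_iQ(x,e_i)^2=Q(x^\parallel)$, Lemma~\ref{change of variables} and maximality give
\[
 \int_M\lambda^p\,\frac{\sqrt{1+4tQ(x^\parallel)}-1}{t}\dd\Vol_+\le\int_M\frac{1-\lambda^p}{t}\dd\Vol_+ .
\]
Let $t\to0$, using Fatou's lemma on the left and dominated convergence on the right. Then
\[
 2\int_MQ(x^\parallel)\dd\Vol_+\le p\int_M\big(1-Q(x)\big)\dd\Vol_+ .
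\]
Substituting $Q(x^\parallel)=Q(x)-Q(x^\perp)$, we obtain
\begin{equation}\label{defect}
 -2\int_MQ(x^\perp)\dd\Vol_+\le p\,|B^p|-(p+2)\int_MQ(x)\dd\Vol_+ .
\end{equation}

On the other hand, Lemma~\ref{volume estimate} applies to $M\cap\{Q\le s\}$ for each $0<s<1$. Therefore
\[
 \int_MQ\dd\Vol_+=\int_0^1\Vol_+\big(M\cap\{Q>s\}\big)\dd s
 \ge|B^p|\int_0^1\big(1-s^{p/2}\big)\dd s=\frac p{p+2}|B^p| .
\]
So the right-hand side of \eqref{defect} is non-positive. As $(T_xM)^\perp$ is negative, $x^\perp=0$ a.e.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{mainthm}]
Suppose that equality holds in \eqref{main bound}. Then it holds throughout \eqref{chain}. Thus $K$ is a translate of $K_0$, and the symmetric maximizers $M_\pm\subset K_0$ satisfy
\[
 V_+=|B^p|a^p,\qquad V_-=|B^m|b^m,\qquad|K_0|=V_+V_- .
\]
By \eqref{refined}, $\delta=1$ $\mu$-a.e. By Lemma~\ref{linear algebra}(2), this means that $T_yM_-=(T_xM_+)^\perp$ for $\mu$-a.e.\ $(x,y)$. Fubini's theorem now provides a positive $p$-dimensional subspace $P$ such that
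\[
 T_xM_+=P\quad\mu_+\text{-a.e.},\qquad T_yM_-=P^\perp\quad\mu_-\text{-a.e.}
\]

By Lemma~\ref{cone lemma}, $\mu_+$-a.e.\ point of $M_+$ lies in $P$. On subsets of $P$, the measure $\Vol_+$ is the Lebesgue measure of the Euclidean space $(P,Q)$. Hence $M_+\cap P$ is a closed subset of $aB_P$ of full measure, and so $aB_P\subset K_0$. In the same way, $bB_{P^\perp}\subset K_0$.

Let $x\in K_0$, and let $z\in P$ satisfy $Q(z)=a^2$. Then $z\in K_0$, so
\[
 Q\big(z+t(x-z)\big)\le a^2=Q(z),\qquad0\le t\le1 .
\]
Differentiating at $t=0$ gives $Q(z,x)\le a^2$. Since $z$ is arbitrary, the $P$-component of $x$ lies in $aB_P$. Likewise, its $P^\perp$-component lies in $bB_{P^\perp}$. Thus $K_0\subset aB_P+bB_{P^\perp}$. These two convex bodies have the same volume, so they coincide. This proves \eqref{extremals}.
\end{proof}

\section{The polar bottleneck inequality}\label{sec:neck}

\begin{proof}[Proof of Theorem~\ref{thm:neck}]
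The set $N^*$ is closed, convex and symmetric, and it contains a neighborhood of the origin. We claim that $|Q|\le1$ on $N^*$.

Let $x\in N^*$ with $Q(x)>0$. Choose a positive $p$-dimensional subspace $P$ containing $x$, and let $\pi$ be the $Q$-orthogonal projection onto $P$. Then $Q(\pi z)\ge1$ for $z\in N_+$. Compose the parametrization of $N_+$ with $z\mapsto\pi z/\sqrt{Q(\pi z)}$. The result is an odd continuous map from $S^{p-1}$ to the unit sphere of $P$, and it is onto by the Borsuk--Ulam theorem. So there is $z\in N_+$ such that $\pi z=cx/\sqrt{Q(x)}$ with $c\ge1$. It follows that
\[
 \sqrt{Q(x)}\le c\sqrt{Q(x)}=Q(x,z)\le1 .
\]
The case $Q(x)<0$ is the same, with $N_-=-N_-$ in place of $N_+$. This proves the claim.

By the claim, each body $N^*\cap RB^n$ satisfies \eqref{constraint} with $\alpha=\beta=2$. Theorem~\ref{mainthm} gives $|N^*|\le|B^p|\,|B^m|$. In particular, $N^*$ is bounded.

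If equality holds, then $N^*=B_P+B_{P^\perp}$ for some positive $p$-dimensional subspace $P$. Let $z\in N_+$, and write $z=z'+z''$ with $z'\in P$ and $z''\in P^\perp$. Then
\[
 \sqrt{Q(z')}+\sqrt{-Q(z'')}=\max_{x\in N^*}Q(x,z)\le1,\qquad Q(z')+Q(z'')=1 .
\]
This forces $z''=0$. Hence $N_+$ is contained in the unit sphere of $P$, and it is the whole sphere by the Borsuk--Ulam theorem. The same reasoning applies to $N_-$. Conversely, for these two spheres we have $N^*=B_P+B_{P^\perp}$.
\end{proof}

We close with the case behind Kuperberg's work. For a symmetric convex body $L\subset\R^d$ with polar body $L^\circ$, he introduced in \cite{Ku1} the sets
\[
 L^\pm=\{(x,y)\in L\times L^\circ:x\cdot y=\pm1\},\qquad L^\diamond=\conv(L^+\cup L^-).
\]
He proved in \cite{Ku2} that ellipsoids minimize $|L^\diamond|$. They also maximize the volume of its polar.

\begin{corollary}
For every symmetric convex body $L\subset\R^d$,
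\[
 |(L^\diamond)^\circ|\le2^{-d}|B^d|^2,
\]
with equality if and only if $L$ is an ellipsoid.
\end{corollary}

\begin{proof}
Let $(\xi,\eta)\in(L^\diamond)^\circ$ with $\eta\ne0$. Write $\eta=rx$ with $r>0$ and $x\in\partial L$, and choose $y\in L^\circ$ with $x\cdot y=1$. Since $(\pm x,y)\in L^\pm$, we have $|\xi\cdot\eta|/r+r\le1$. Hence $4|\xi\cdot\eta|\le1$.

In the coordinates $u=\xi+\eta$, $v=\xi-\eta$, we have $Q(u,v)=4\,\xi\cdot\eta$ and $\dd u\dd v=2^d\dd\xi\dd\eta$. Theorem~\ref{mainthm}, with $p=m=d$ and $\alpha=\beta=2$, now gives the inequality. The volume in question is invariant under linear maps of $L$. For $L=B^d$ the polar of $L^\diamond$ is $\{|u|\le1,\ |v|\le1\}$, so ellipsoids give equality.

Conversely, suppose that equality holds. In the coordinates $(u,v)$ we then have $(L^\diamond)^\circ=B_P+B_{P^\perp}$. For $(x,y)\in L^+$, put $z=\frac12(x+y,\,y-x)$. Then
\[
 Q(z)=x\cdot y=1,\qquad Q\big((u,v),z\big)=\xi\cdot x+\eta\cdot y\le1\quad\text{on }B_P+B_{P^\perp}.
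\]
As in the previous proof, $z\in P$. Thus $L^+$ lies in a $d$-dimensional subspace on which $x\cdot y$ is positive definite. Such a subspace is a graph $y=Sx$, with $x\cdot Sx>0$ for $x\ne0$. Every $x\in\partial L$ therefore satisfies $x\cdot Sx=1$, and $L$ is an ellipsoid.
\end{proof}

\end{document}
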